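# The number of composite $n$ with $\phi(n)\mid(n-1)^k$

Claude

*Autonomous unpublished manuscript*

## Abstract

A composite number $n$ is called $k$-Lehmer if $\phi(n)$ divides $(n-1)^k$, where $\phi$ is Euler's function. For $k\geqslant3$, the number of these up to $x$ was known to lie between $x^{1/(k-1)+o(1)}$ and $O(x^{1-1/(4k-1)})$. We show that it is $x^{1-1/k+o(1)}$. The same estimate holds for the Carmichael numbers which are $k$-Lehmer but not $(k-1)$-Lehmer. The upper bound is elementary. The lower bound combines a recent theorem on smooth shifted primes with Chen's theorem and Iwaniec's estimate for character sums.

## 1. Introduction

Every prime $n$ satisfies $\phi(n)\mid n-1$, and in 1932 Lehmer [12] asked whether a composite number can do so. No example is known, and Luca and Pomerance [14] showed that there are at most $x^{1/2}(\log x)^{-1/2+o(1)}$ of them up to $x$. An example would be a Carmichael number, that is, a square-free composite $n$ with $p-1\mid n-1$ for every prime $p\mid n$. Alford, Granville and Pomerance [1] proved that there are infinitely many Carmichael numbers. Erdős's conjecture [4] that there are $x^{1-o(1)}$ of them up to $x$ has recently been established (see [6] and the references there).

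To measure how near a number comes to Lehmer's condition, Grau and Oller-Marcén [7] called a composite $n$ a *$k$-Lehmer number* if $\phi(n)\mid(n-1)^k$. Let $N_k(x)$ be the number of these up to $x$. McNew and Wright [16] proved the lower bound, and McNew [15] the upper bound, in

$$x^{1/(k-1)+o(1)}\leqslant N_k(x)\ll_k x^{1-1/(4k-1)}\qquad(k\geqslant3).\tag{1.1}$$

For $k=3$ the two exponents are $1/2$ and $10/11$, and they tend to $0$ and $1$ as $k$ grows.

Every Carmichael number is $k$-Lehmer for some integer $k$, and we call the least such $k$ its *level*. In response to conjectures made in [7], Lewis and Scharaschkin [13] showed that infinitely many levels occur. The lower bound in (1.1) says nothing about levels, since none of the numbers constructed in [16] is a Carmichael number.

We find the true exponent in (1.1), and show that every level $k\geqslant2$ occurs. It costs nothing to let $k\geqslant1$ be real. Put

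$$R_k(N)=\prod_{\ell^e\,\|\,N}\ell^{\lceil e/k\rceil},$$

and call a composite $n$ $k$-Lehmer if $R_k(\phi(n))\mid n-1$. For integral $k$ this is the definition above.

THEOREM 1. *For each $k\geqslant3$,*
$$N_k(x)=x^{1-1/k+o(1)}\qquad(x\to\infty).$$

The lower bound is part of a more precise statement.

THEOREM 2. *For each $k>2$, there are at least $x^{1-1/k-o(1)}$ Carmichael numbers $n\leqslant x$ which are $k$-Lehmer but not $(k-1)$-Lehmer.*

For these numbers, $R_k(\phi(n))$ is a common divisor of $n-1$ and $\phi(n)$, and it is at least $\phi(n)^{1/k}$. Since $561$ has level $2$, we obtain the following.

COROLLARY 3. *Every integer $k\geqslant2$ is the level of a Carmichael number, and of infinitely many if $k\geqslant3$. For each $\varepsilon>0$, infinitely many Carmichael numbers satisfy $(n-1,\phi(n))>n^{1/2-\varepsilon}$.*

We do not decide whether there are infinitely many $2$-Lehmer numbers, a question left open in [16]. Theorem 1 does give $N_2(x)\leqslant N_3(x)\leqslant x^{2/3+o(1)}$, where [15] has the exponent $6/7$.

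Our supply of primes for Theorem 2 comes from a 2026 preprint of OpenAI [17].

LEMMA 1.1 (OpenAI). *Fix $\delta>0$. As $y\to\infty$, there are at least $y^{1-o(1)}$ primes $p\in(2y,5y]$ such that $p-1$ has no prime factor exceeding $y^\delta$.*

*Remark.* This is the only recent result we use, and it is not needed for the upper bound. No form of the Riemann Hypothesis is used.

The exponent $1-1/k$ has a heuristic explanation. The modulus $R_k(\phi(n))$ is close to its least possible size $\phi(n)^{1/k}$ when $\phi(n)$ has only very small prime factors. There are $x^{1-o(1)}$ such $n\leqslant x$, and about one in $x^{1/k}$ of them should lie in the residue class $1$.

For the upper bound we follow Pomerance [18] and McNew [15] in recovering $n$ from a divisor $m$ and a congruence. The modulus $R_k(\phi(m))$ may be too small for this purpose, and we then use the whole of $R_k(\phi(n))$. This forces us to count the possible sets of primes dividing $\phi(n)$. The cost is repaid in one of two ways. A prime dividing $\phi(n)$ to a low power enlarges the modulus, while a large prime dividing it to a high power restricts $m$.

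For Theorem 2 we take $n=abP_1P_2v$. The numbers $a$ and $b$ run over large sets on which $\phi$ is constant, obtained by the method of Erdős [3]. We need $n\equiv1\pmod Q$ for a modulus $Q$ of size about $x^{1/k}$. The group $(\mathbb Z/Q\mathbb Z)^*$ has a very large exponent, so the zero-sum argument of [1] does not apply, and we use characters instead. The small factors $P_1,P_2,v$ are chosen at random to remove any bias of $ab$ modulo $Q$.

The totients of these small factors impose further congruences, which $ab$ must satisfy in turn. Larsen [11] also constructs Carmichael numbers by letting one family of factors satisfy the congruences required by another. Here we keep the new congruences under control by taking $P_1$ and $P_2$ from Chen's theorem.

Section 2 collects general lemmas, and Section 3 proves the upper bound. The factors of $n$ are constructed in Section 4, and the congruence is solved in Section 5.

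The letters $p$, $P$ and $\ell$ denote primes. We write $\operatorname{rad}(n)$ for the product of the primes dividing $n$, and call $n$ *$z$-smooth* if none of them exceeds $z$. The number $x$ is always sufficiently large, and

$$\mathscr L=\log x,\qquad z=\mathscr L^{0.9},\qquad U=\mathscr L^{0.95},\qquad V=\exp(\mathscr L^{0.96}).$$

We abbreviate $R_k$ to $R$, and note that $R(A)\mid R(AB)\mid R(A)R(B)$ and $R(A)\mid A$. Implied constants may depend on $k$ and on the fixed numbers $\varepsilon,\delta,\eta$.

## 2. Preliminary lemmas

The first two lemmas are for the upper bound. They use Rankin's method, in the manner of [19] and [15].

LEMMA 2.1. *Uniformly for $1\leqslant r\leqslant x$, the number of $N\leqslant x$ with $\operatorname{rad}(N)\mid r$ is $x^{o(1)}$.*

*Proof.* For every fixed $\delta>0$, this number is at most $x^\delta\prod_{\ell\mid r}(1-\ell^{-\delta})^{-1}\ll x^\delta r^\delta$. □

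Let $H$ be the completely multiplicative function with $H(\ell)=\max(1,\ell/\mathscr L)$. For square-free $m$, put

$$G(m)=\frac m{H(\phi(m))}.$$

Then $G(m)=\prod_{p\mid m}G(p)$, and $G(p)>1$ for every $p$.

LEMMA 2.2. (i) *Uniformly for $r\leqslant x$ and $T>0$, the number of square-free $m$ with $\operatorname{rad}(\phi(m))\mid r$ and $G(m)\leqslant T$ is at most $T\mathscr L^{O(1)}$.*

(ii) *We have $\sum_{r\leqslant x}\mu^2(r)/H(r)=x^{o(1)}$.*

*Proof.* The number in (i) is at most $T\sum1/G(m)$, the sum being over all square-free $m$ with $\operatorname{rad}(\phi(m))\mid r$. This sum equals

$$\prod_{\operatorname{rad}(p-1)\mid r}\Big(1+\frac{H(p-1)}p\Big)\leqslant\exp\Big\{\sum_{\operatorname{rad}(d)\mid r}\frac{H(d)}d\Big\}=\exp\Big\{\prod_{\ell\mid r}\Big(1-\frac1{\min(\ell,\mathscr L)}\Big)^{-1}\Big\}.$$

Since $r$ has $O(\mathscr L)$ prime factors, the last product is $O(\log\mathscr L)$. This proves (i).

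In (ii), there are at most $2^{\pi(\mathscr L)}=x^{o(1)}$ choices for the $\mathscr L$-smooth part of $r$. The remaining part has at most $j_0=\mathscr L/\log\mathscr L$ prime factors. Put $B=\mathscr L\sum_{\ell\leqslant x}1/\ell$, so that $j_0\leqslant B\ll\mathscr L\log\mathscr L$. The sum over the remaining part is at most

$$\sum_{j\leqslant j_0}\frac{B^j}{j!}\leqslant\Big(\frac{eB}{j_0}\Big)^{j_0}=x^{o(1)}.\qquad\square$$

The other lemmas are for Theorem 2. The first is a weighted form of the Halász–Montgomery inequality.

LEMMA 2.3. *Let $\mathscr N$ be a finite set of integers, and let $\nu\geqslant0$ be a finitely supported function with $\nu\geqslant1$ on $\mathscr N$. Let $\theta$ run over a finite family of functions with $|\theta|\leqslant1$, and suppose that $|\sum_n\nu(n)\theta(n)\overline{\theta'(n)}|\leqslant\Delta$ whenever $\theta\ne\theta'$. If $0\leqslant\beta_\theta\leqslant1$, then*

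$$\sum_\theta\beta_\theta\Big|\sum_{n\in\mathscr N}\theta(n)\Big|^2\leqslant|\mathscr N|\Big(\sum_n\nu(n)+\Delta\sum_\theta\beta_\theta\Big).$$

*Proof.* Write $s_\theta$ for the inner sum and $S$ for the left side. Then $S=\sum_{n\in\mathscr N}\sum_\theta\beta_\theta\overline{s_\theta}\,\theta(n)$, and Cauchy's inequality gives

$$S^2\leqslant|\mathscr N|\sum_n\nu(n)\Big|\sum_\theta\beta_\theta\overline{s_\theta}\,\theta(n)\Big|^2\leqslant|\mathscr N|\Big(S\sum_n\nu(n)+\Delta\Big(\sum_\theta\beta_\theta|s_\theta|\Big)^2\Big).$$

The last square is at most $S\sum_\theta\beta_\theta$. □

LEMMA 2.4 (Iwaniec). *There are absolute constants $c,C>0$ with the following property. If $\chi$ is a primitive character modulo $q>1$, $\varrho\geqslant2$, and $N\geqslant\max(q^{1/\varrho},\operatorname{rad}(q)^C)$, then*

$$\Big|\sum_{n\leqslant N}\chi(n)\Big|\leqslant\exp(C\varrho^2)\,N^{1-c/\varrho^3}.$$

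*Proof.* Consider the sum of $\chi$ over $(T,T']$, where $\operatorname{rad}(q)^{100}<T<T'\leqslant2T$, and write $q=T^t$. If $t\geqslant3/2$, Iwaniec's estimate ([9]; [10, Th. 12.16]) bounds this sum by

$$\exp\{O(t(1+\log t)^2)\}\,T^{1-c'/(t^2\log t)}$$

with an absolute $c'>0$. If $t<3/2$, the Pólya–Vinogradov inequality bounds it by $O(T^{4/5})$. Now estimate the terms $n\leqslant\sqrt N$ trivially, and split the others into dyadic intervals. On each of these, $t\leqslant2\varrho$. □

LEMMA 2.5. *For each $\varepsilon\in(0,1)$ there is a number $\gamma\in(0,\varepsilon)$ such that*

$$\Big|\sum_{n\leqslant N}\chi(n)\Big|\leqslant Nx^{-\gamma}\qquad(N\geqslant x^{\varepsilon/2})$$

*for every nonprincipal character $\chi$ to a modulus $q\leqslant x$ with $\operatorname{rad}(q)\leqslant V^3$.*

*Proof.* If $\chi$ is induced by the primitive character $\chi^*$, the sum equals

$$\sum_{d\mid\operatorname{rad}(q)}\mu(d)\chi^*(d)\sum_{n\leqslant N/d}\chi^*(n).$$

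Here $N/d\geqslant x^{\varepsilon/3}$. By Lemma 2.4 with $\varrho=3/\varepsilon$, the inner sum is $\ll(N/d)x^{-c/\varrho^4}$. The sum of $1/d$ is $O(\mathscr L)$. □

For sums over primes a one-sided bound will be enough, so exceptional zeros cause no difficulty. Give the prime $p$ the weight

$$\tau(p)=\frac{\log p}{U\,p^{1+1/U}}.$$

The total weight of the primes is $1+O(1/U)$.

LEMMA 2.6. *If $\chi$ is a primitive character to a $z$-smooth modulus $q$ with $1<q\leqslant x$, then*

$$\operatorname{Re}\sum_p\tau(p)\chi(p)\leqslant O(\mathscr L^{-0.03}).$$

*Proof.* Put $N_0=\exp(\mathscr L^{0.92})$, $h=\mathscr L^{-1/4}$ and $\sigma=1+1/U$. Since $\operatorname{rad}(q)\leqslant e^{2z}$, Lemma 2.4 with $\varrho=\mathscr L^{0.08}$ gives $|\sum_{n\leqslant N}\chi(n)|\leqslant N^{1-2h}$ for all $N\geqslant N_0$. By partial summation, in the disc $|s-\sigma|\leqslant h$ we have

$$|L(s,\chi)|\leqslant2\int_1^{N_0}t^{h-1}\,dt+2\int_{N_0}^\infty t^{-1-h}\,dt\leqslant\frac{4N_0^h}h.$$

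Also $|L(\sigma,\chi)|^{-1}\leqslant\zeta(\sigma)\leqslant2U$. Hence $|L(s,\chi)/L(\sigma,\chi)|<e^A$ in the disc, where $A=2h\mathscr L^{0.92}$.

Landau's lemma [20, §3.9, Lemma $\beta$] applies to any function $f$ which is regular in the disc, has no zeros in its right half, and satisfies $|f(s)/f(\sigma)|<e^A$ with $A>1$. It states that $-\operatorname{Re}f'(\sigma)/f(\sigma)\leqslant O(A/h)$. Taking $f(s)=L(s,\chi)$, we obtain

$$\operatorname{Re}\sum_p\frac{\chi(p)\log p}{p^\sigma}\leqslant O(\mathscr L^{0.92}),$$

since the higher prime powers contribute $O(1)$. Now divide by $U$. □

Finally, we need Chen's theorem ([2]; [8, Ch. 11]). The following is contained in the version stated by Ford [5, Lemma 1.2].

LEMMA 2.7 (Chen). *For large $Y$, there are $\gg Y/\log^2Y$ primes $P\in(Y/2,Y]$ such that every prime factor of $(P-1)/2$ exceeds $Y^{1/10}$.*

## 3. Proof of Theorem 1, the upper bound

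Let $k\geqslant3$. By dyadic summation, it suffices to count the $k$-Lehmer numbers $n\in(x/2,x]$. Each of them is square-free, since $p^2\mid n$ would give $p\mid\phi(n)$ and hence $p\mid n-1$. There are three cases.

*Case* (i): *$n$ has a prime factor $p>n^{1/k}$.* Write $n=mp$, so that $1<m<x^{1-1/k}$. We have $\operatorname{rad}(p-1)\mid n-1$ and $n\equiv m\pmod{p-1}$, whence $\operatorname{rad}(p-1)\mid m-1$. By Lemma 2.1, each $m$ allows $x^{o(1)}$ values of $p$. This case contributes at most $x^{1-1/k+o(1)}$.

*Case* (ii): *$n$ has a divisor $m\leqslant n^{1-1/k}$ with $R(\phi(m))>n^{1/k}$.* The conditions $m\mid n$ and $n\equiv1\pmod{R(\phi(m))}$ place $n$ in one residue class modulo $mR(\phi(m))$. The number of such $n$ is therefore

$$\ll\sum_{m\leqslant x^{1-1/k}}\Big(1+\frac{x^{1-1/k}}m\Big)\ll x^{1-1/k}\mathscr L.$$

*Case* (iii): *neither of the above holds.* All prime factors of $n$ are at most $n^{1/k}$, so $n=m_1m_2$ with $n^{1/k}\leqslant m_1\leqslant n^{2/k}$. As $k\geqslant3$, both factors are at most $n^{1-1/k}$. Put $M=\phi(n)$ and $r=\operatorname{rad}(M)$. Since we are not in case (ii),

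$$1<R(M)\leqslant R(\phi(m_1))R(\phi(m_2))\leqslant n^{2/k}\leqslant n^{1-1/k}.$$

Thus $n/R(M)=n^\alpha$ with $1/k\leqslant\alpha<1$.

Arrange the prime factors of $n$ so that the ratios $\log G(p)/\log p$ are nondecreasing. Let $m$ be the product of the longest initial segment whose product is at most $n^\alpha$, and let $p$ be the next prime. The ordering gives

$$G(m)\leqslant G(n)^{\log m/\log n}\leqslant G(n)^\alpha.$$

Consequently,

$$H(r)G(m)\leqslant\frac n{R(M)}\prod_{\ell^e\,\|\,M}H(\ell)^{1-\alpha e}.$$

Now $1\leqslant H(\ell)\leqslant\ell$, and $1-\alpha e$ does not exceed the nonnegative number $\lceil e/k\rceil-e/k$. The product is therefore at most $R(M)M^{-1/k}$, and

$$H(r)G(m)\leqslant\frac n{\phi(n)^{1/k}}\leqslant x^{1-1/k}\mathscr L.\tag{3.1}$$

The triple $(M,m,p)$ determines $n$. Indeed, $n/(mp)$ is a positive integer less than $R(M)$, and it is inverse to $mp$ modulo $R(M)$.

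Fix $r$. Both $\operatorname{rad}(M)$ and $\operatorname{rad}(p-1)$ divide $r$, so by Lemma 2.1 there are $x^{o(1)}$ choices for $M$ and $p$. By (3.1) and Lemma 2.2(i), there are at most $x^{1-1/k}\mathscr L^{O(1)}/H(r)$ choices for $m$. Summing over $r$ by Lemma 2.2(ii), we find that this case also contributes at most $x^{1-1/k+o(1)}$. This proves the upper bound in Theorem 1.

## 4. Proof of Theorem 2, the choice of factors

Fix $k>2$, and fix $\varepsilon>0$ with

$$20\varepsilon<\min\Big(\frac12-\frac1k,\ \frac1{k^2}\Big).\tag{4.1}$$

Let $\gamma$ be given by Lemma 2.5, and put

$$\eta=\gamma/20,\qquad\delta=\eta/2,\qquad y=z^{1/\delta},\qquad X=x^{1/2-2\varepsilon},\qquad Y=x^\varepsilon.$$

Note that $y$ is a fixed power of $\mathscr L$.

LEMMA 4.1. *There are sets $\mathscr A,\mathscr B$ of square-free integers in $[1,X]$, each with at least $X^{1-\eta}$ elements, and a $z$-smooth integer $M=X^{2-o(1)}$, with the following property. For all $a\in\mathscr A$ and $b\in\mathscr B$, we have $(a,b)=1$ and $\phi(ab)=M$, and every prime factor of $ab$ lies in $(2y,5y]$.*

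*Proof.* Divide the primes of Lemma 1.1 into two sets, each of size $y^{1-o(1)}$. Let $K=\lfloor\log X/\log(5y)\rfloor$. Then $y^K=X^{1-o(1)}$ and $K\leqslant\mathscr L=y^{10\delta/9}$. Each set yields at least

$$\big(y^{1-o(1)}/K\big)^K\geqslant X^{1-10\delta/9-o(1)}$$

products of $K$ distinct primes, all at most $X$. The totient of such a product is $z$-smooth and lies in $[y^K,X]$. There are at most $(2\mathscr L)^z=x^{o(1)}$ integers of this kind. For each of the two sets, keep the products with the most frequent totient. □

Let $Z$ be the least common multiple of the positive integers up to $z$, and define

$$J=\lceil20\log\mathscr L\rceil,\qquad Q=R(M)Z^{J+2}.$$

The primes dividing $Q$ are exactly those up to $z$. Since $Z\leqslant e^{2z}$ and $R(M)\leqslant M^{1/k}Z$, we have

$$Q\leqslant x^{1/k+o(1)}.\tag{4.2}$$

Next we construct the factor $v$. We write $\mathbb P$ and $\mathbb E$ for probability and expectation.

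LEMMA 4.2. *There is a random square-free integer $v\leqslant V$ which always satisfies*

(i) *$(v,\phi(v))=1$, and every prime factor of $v$ exceeds $5y$;*

(ii) *$\phi(v)$ has no prime factor in $(2y,5y]$, and its $z$-smooth part divides $Z^J$;*

*and for which*

(iii) *$\mathbb E\,\chi(v)\ll\mathscr L^{-1.1}$ for every nonprincipal character $\chi$ modulo $Q$;*

(iv) *$\mathbb P(\ell\text{ divides }\phi(v))\ll\mathscr L^{-1.1}$ for every prime $\ell>z$.*

*Proof.* Let $I=(e^{U/100},e^{5U}]$. By the prime number theorem, the total weight $\tau$ of the primes in $I$ tends to $e^{-1/100}-e^{-5}=0.983\ldots$. By the Siegel–Walfisz theorem and partial summation,

$$\sum_{\substack{p\in I\\p\equiv1\ (\mathrm{mod}\ d)}}\tau(p)\leqslant\frac1{\phi(d)}\qquad\big(d\leqslant\max(5y,\mathscr L^3)\big).\tag{4.3}$$

For every $d$ the left side is also $O(U/d)$, since $\tau(p)\leqslant5/p$ on $I$.

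Let $\mathscr D$ consist of the primes in $(z,z^{4/3}]$, the primes in $(2y,5y]$, and the prime powers $\ell^j\in(z,z^2]$ with $j\geqslant2$. Then

$$\sum_{d\in\mathscr D}\frac1{\phi(d)}=\log\frac43+o(1)<0.29.$$

Let $\mathscr S$ be the set of primes $p\in I$ for which no element of $\mathscr D$ divides $p-1$. By (4.3), the weight of $\mathscr S$ exceeds $0.69$. If $p\in\mathscr S$, then the $z$-smooth part of $p-1$ divides $Z$, because for each $\ell\leqslant z$ the least power of $\ell$ above $z$ belongs to $\mathscr D$.

Let $\chi$ be a nonprincipal character modulo $Q$. On $\mathscr S$ it agrees with the primitive character which induces it. The primes outside $\mathscr S$ have total weight at most $0.31+o(1)$, so Lemma 2.6 shows that the average

$$t_\chi=\sum_{p\in\mathscr S}\tau(p)\chi(p)\Big/\sum_{p\in\mathscr S}\tau(p)$$

has real part at most $0.32/0.69<1/2$.

Choose $u_1,\ldots,u_J$ independently, as follows. With probability $1/2$ let $u_i=1$. Otherwise let $u_i$ be a prime of $\mathscr S$, chosen with probability proportional to $\tau$. Then

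$$|\mathbb E\,\chi(u_i)|^2=\tfrac14|1+t_\chi|^2\leqslant\tfrac34,\qquad|\mathbb E\,\chi(u_1\cdots u_J)|\leqslant(3/4)^{J/2}\leqslant\mathscr L^{-2}.$$

For a prime $\ell>z$, consider the probability that $u_i>1$ and $\ell\mid u_i-1$. It is zero if $\ell\leqslant z^{4/3}=\mathscr L^{1.2}$. It is $O(1/\ell)$ if $\ell\leqslant\mathscr L^3$, and it is $O(U/\ell)$ in all cases. Hence it is always $O(\mathscr L^{-1.2})$.

The probability that two of the primes among the $u_i$ are equal, or that one is congruent to $1$ modulo another, is $O(J^2Ue^{-U/100})$. Let $v=u_1\cdots u_J$, conditioned on neither of these events occurring. Then $v\leqslant e^{5UJ}\leqslant V$, and (i) and (ii) hold. The conditioning changes the expectation of any function bounded by $1$ by $O(\mathscr L^{-2})$. This gives (iii), and summing over $i$ gives (iv). □

Divide the primes of Lemma 2.7 into two disjoint sets $\mathscr P_1,\mathscr P_2$, each of size $\gg Y/\mathscr L^2$. Choose $P_i$ uniformly from $\mathscr P_i$, with $P_1,P_2,v$ independent. Put

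$$w=P_1P_2v,\qquad\phi(w)=sr,$$

where $s$ is $z$-smooth and $(r,Q)=1$. Then $s\mid Z^{J+2}$ and $r\leqslant w\leqslant Y^3$.

LEMMA 4.3. *Let $a\in\mathscr A$, $b\in\mathscr B$ and $n=abw$. Then $n\leqslant x$, $n$ is square-free, and $(n,Qr)=1$. If $n\equiv1\pmod{Qr}$, then $n$ is both a Carmichael number and a $k$-Lehmer number.*

*Proof.* We have $n\leqslant X^2Y^3\leqslant x$. The prime factors of $ab$, $v$ and $P_1P_2$ lie in the disjoint intervals $(2y,5y]$, $(5y,V]$ and $(Y/2,Y]$. Thus $n$ is square-free and prime to $Q$. A prime dividing $r$ either lies in $(Y^{1/10},Y/2)$ or divides $\phi(v)$. In the first case it cannot divide $n$ because of its size, and in the second because of Lemma 4.2(i) and (ii).

Suppose that $Qr\mid n-1$. Since $\phi(n)=Msr$, we have

$$R(\phi(n))\mid R(M)sr\mid Qr,$$

so $n$ is $k$-Lehmer. If $p\mid w$, then $p-1\mid sr\mid Qr$. If $p\mid ab$, then $p-1$ is $z$-smooth and less than $5y$. For each $\ell\leqslant z$, the full power of $\ell$ in $Z^J$ exceeds $z^{J/2}>5y$, and so $p-1\mid Q$. Hence $n$ is a Carmichael number. □

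## 5. Proof of Theorem 2, the congruence

Let $N(w)$ be the number of pairs $(a,b)\in\mathscr A\times\mathscr B$ with $abw\equiv1\pmod{Qr}$, and put

$$F(w)=\frac{\phi(Qr)N(w)}{|\mathscr A|\,|\mathscr B|}.$$

Our goal is the estimate

$$\mathbb E\,F(w)=1+o(1).\tag{5.1}$$

Let $\Theta$ be the set of products $\theta=\chi\psi$, where $\chi$ is any character modulo $Q$, and $\psi$ is a primitive character whose conductor $f=f_\theta$ satisfies $f\leqslant Y^3$ and $(f,Q)=1$. We allow $f=1$. Write $\theta(\mathscr N)$ for the average of $\theta$ over a finite set $\mathscr N$. As $(abw,Qr)=1$, orthogonality gives

$$F(w)=\sum_{\substack{\theta\in\Theta\\f_\theta\mid r}}\theta(\mathscr A)\,\theta(\mathscr B)\,\theta(w).\tag{5.2}$$

Put $\beta_\theta=|\theta(\mathscr A)\theta(\mathscr B)|$, and let $\Theta_1$ be the set of $\theta\in\Theta$ with $f_\theta\leqslant V$. The next two lemmas give the savings which come from $a,b$ and from $P_1,P_2$.

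LEMMA 5.1. *We have $\sum_{\theta\in\Theta}\beta_\theta\leqslant2X^\eta$.*

*Proof.* By orthogonality modulo $Q$,

$$\sum_{\theta\in\Theta}\Big|\sum_{a\in\mathscr A}\theta(a)\Big|^2=\phi(Q)\sum_{\substack{h\bmod Q\\(h,Q)=1}}\ \sum_\psi\Big|\sum_{\substack{a\in\mathscr A\\a\equiv h\ (\mathrm{mod}\ Q)}}\psi(a)\Big|^2.$$

For each $h$, apply Lemma 2.3 with all weights equal to $1$, taking for $\nu$ the indicator function of the integers $n\equiv h\pmod Q$ in $[1,X]$. There are at most $Y^6$ characters $\psi$. If $\psi\ne\psi'$, then $\psi\overline{\psi'}$ is nonprincipal to a modulus which is prime to $Q$ and at most $Y^6$. Its sum over a complete period of the progression vanishes, so we may take $\Delta=Y^6$.

By (4.1) and (4.2), the displayed sum is therefore at most

$$Q|\mathscr A|\big(X/Q+1+Y^{12}\big)\leqslant2X|\mathscr A|.$$

Hence $\sum_\theta|\theta(\mathscr A)|^2\leqslant2X^\eta$. The same holds for $\mathscr B$, and Cauchy's inequality completes the proof. □

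LEMMA 5.2. *We have $\sum_{\theta\in\Theta_1}\beta_\theta\,|\theta(\mathscr P_1)\theta(\mathscr P_2)|\ll\mathscr L$.*

*Proof.* Let $D=x^{\gamma/4}$, and let $\lambda_d$ $(d\leqslant D)$ be Selberg's sieve weights [8, Ch. 3]. These are real numbers with $\lambda_1=1$, $|\lambda_d|\leqslant1$ and $\sum_{d,e}\lambda_d\lambda_e/[d,e]\leqslant1/\log D$. Put

$$\nu(n)=\Big(\sum_{d\mid n}\lambda_d\Big)^2\qquad(1\leqslant n\leqslant Y),$$

and $\nu(n)=0$ otherwise. Then $\nu=1$ on $\mathscr P_1\cup\mathscr P_2$, and

$$\sum_n\nu(n)\leqslant\frac Y{\log D}+D^2\ll\frac Y{\mathscr L}.$$

Let $\theta,\theta'$ be distinct elements of $\Theta_1$. Then $\xi=\theta\overline{\theta'}$ is a nonprincipal character modulo $Q[f_\theta,f_{\theta'}]$. This modulus is at most $x$, and its radical is at most $e^{2z}V^2\leqslant V^3$. Since $Y/D^2\geqslant x^{\varepsilon/2}$, Lemma 2.5 gives

$$\Big|\sum_n\nu(n)\xi(n)\Big|\leqslant\sum_{d,e\leqslant D}\Big|\sum_{n\leqslant Y/[d,e]}\xi(n)\Big|\leqslant Yx^{-\gamma/2}.$$

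By Lemmas 2.3 and 5.1, for $i=1,2$ we have

$$\sum_{\theta\in\Theta_1}\beta_\theta|\theta(\mathscr P_i)|^2\ll\frac{Y/\mathscr L+Yx^{-\gamma/2}X^\eta}{|\mathscr P_i|}\ll\mathscr L.$$

Now apply Cauchy's inequality. □

*Proof of* (5.1). Take expectations in (5.2). The principal character modulo $Q$ contributes exactly $1$.

Next let $\theta$ be any other element of $\Theta_1$. The number $f_\theta$ is odd and less than $Y^{1/10}$, so it is prime to $(P_1-1)(P_2-1)$. Thus $f_\theta\mid r$ if and only if $f_\theta\mid\phi(v)$. By independence, the contribution of $\theta$ has absolute value

$$\beta_\theta\,|\theta(\mathscr P_1)\theta(\mathscr P_2)|\cdot\big|\mathbb E\big(\theta(v)\mathbf 1_{f_\theta\mid\phi(v)}\big)\big|.$$

The last factor is $O(\mathscr L^{-1.1})$. If $f_\theta=1$, this is Lemma 4.2(iii). If $f_\theta>1$, it follows from Lemma 4.2(iv), applied to any prime factor of $f_\theta$. By Lemma 5.2, these characters contribute $O(\mathscr L^{-0.1})$ in total.

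Finally, let $f_\theta>V$, and let $\ell$ be the largest prime factor of $f_\theta$. Since $f_\theta$ cannot divide $\phi(v)$, the relation $f_\theta\mid r$ forces $\ell>Y^{1/10}$ and $\ell\mid(P_1-1)(P_2-1)$. Its probability is therefore at most

$$Y^{9/10}\Big(\frac1{|\mathscr P_1|}+\frac1{|\mathscr P_2|}\Big)\ll Y^{-1/10}\mathscr L^2.$$

By Lemma 5.1, these characters contribute $O(X^\eta Y^{-1/10}\mathscr L^2)$. This is $o(1)$, because $X^\eta\leqslant x^{\varepsilon/40}$. □

By (5.1), some $w$ has $F(w)\geqslant1/2$. For this $w$, Lemma 4.1 and (4.2) give

$$N(w)\geqslant\frac{X^{2-2\eta}}{2QY^3}\geqslant x^{1-1/k-8\varepsilon}.$$

Every element of $\mathscr A$ is prime to every element of $\mathscr B$, so distinct pairs $(a,b)$ give distinct numbers $n=abw$. By Lemma 4.3, each of the $N(w)$ numbers so obtained is a $k$-Lehmer Carmichael number not exceeding $x$.

All of these numbers satisfy $M\mid\phi(n)$. Those which are also $(k-1)$-Lehmer are therefore congruent to $1$ modulo $R_{k-1}(M)$, and their number is at most

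$$1+xM^{-1/(k-1)}\leqslant x^{1-1/(k-1)+5\varepsilon}.$$

By (4.1), this is $o(N(w))$. Since $\varepsilon$ may be taken arbitrarily small, Theorem 2 follows, and with it the lower bound in Theorem 1. □

*Remark.* The restriction $k>2$ comes from Lemma 5.1, where $Q$ must be smaller than each of the two large factors of $n$. When $k=2$ the modulus is at least $\phi(n)^{1/2}$, and this condition just fails.
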